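# Long-time asymptotic behavior of the modified Schrödinger equation with algebraic solitons via a second-order $\bar\partial$-steepest descent method

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper treats the modified NLS equation
$$iu_t+u_{xx}+2\rho|u|^2u+i(|u|^2u)_x=0,\qquad u(x,0)=u_0(x),$$
inside a fixed space-time cone. For generic $u_0\in H^{2,2}(\mathbb R)$, the known asymptotic formula has remainder $O(t^{-3/4})$. Under the same hypotheses we find further terms of orders $t^{-1}\log t$ and $t^{-1}$, reduce the remainder to $O(t^{-5/4})$, and prove that the exponent $5/4$ is optimal. We then insert finitely many algebraic solitons, so that the data decay only like $1/|x|$, and obtain asymptotics with remainder $O(t^{-1}\log t)$. Radiation displaces an algebraic soliton by an unbounded amount: its center is $c_0t+c_1\sqrt t+c_2\log t+c_3+O(t^{-1/4}\log t)$. All four constants are determined, and generically $c_1\ne0$.

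## 1 Introduction

Our subject is the behavior for large times of solutions of the modified NLS equation
$$iu_t+u_{xx}+2\rho|u|^2u+i(|u|^2u)_x=0,\qquad u(x,0)=u_0(x),\tag{1.1}$$
with $\rho\in\mathbb R$. The data either lie in
$$H^{2,2}(\mathbb R)=\{f\in L^2:\ x^2f,\ f''\in L^2\}$$
or arise from such data by inserting algebraic solitons. The equation models Alfvén waves and self-steepening optical pulses. A Galilean substitution converts it into the derivative NLS equation, which Kaup and Newell integrated [1]. Besides exponentially decaying (bright) solitons, the latter has the algebraic solitons
$$e^{4i\kappa^4t}S_\kappa(x-4\kappa^2t),\qquad S_\kappa(x)=4i\kappa\,\frac{4\kappa^2x+i}{(4\kappa^2x-i)^2}\,e^{2i\kappa^2x},\qquad\kappa>0.$$
These correspond to eigenvalues embedded in the continuous spectrum [2], and they do not belong to $H^{2,2}$. Shen, Wu and Yang [3] recently proved their orbital stability, which leaves their position undetermined. Exact higher-order rational solutions are known [4], and in the related massive Thirring model two identical algebraic solitons separate like $\sqrt t$ [5]. Those solutions contain no radiation.

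Rigorous long-time analysis of integrable equations rests on the steepest descent method of Deift and Zhou [6]. Kitaev and Vartanian applied it to (1.1) with Schwartz data, without and with bright solitons [7], and Vartanian found higher-order terms in the solitonless Schwartz case [8].

The $\bar\partial$ version of the method [9, 10, 11] needs much less regularity. With it, Jenkins, Liu, Perry and Sulem [12] treated generic $H^{2,2}$ data for $\rho=0$, and Yang and Fan [13] treated general $\rho$. Both papers have remainder $O(t^{-3/4})$ and exclude algebraic solitons. Liu and Yang [14] obtained higher-order $\bar\partial$ expansions for the defocusing cubic NLS equation.

We improve the theorem of [12, 13] in two ways.

* **Theorem 1** keeps its hypotheses and gives an expansion with remainder $O(t^{-5/4})$. This exponent is optimal. One formula covers the whole cone, including the ray $x=4\rho t$.
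* **Theorem 2** adds algebraic solitons on top of bright solitons and radiation of any size. A bright soliton undergoes a bounded shift, whereas an algebraic soliton generically drifts from its ray like $\sqrt t$. We know of no earlier asymptotic formula for an algebraic soliton of (1.1) in a radiation field.

In Theorem 2, each algebraic soliton must have a velocity different from those of all other solitons. Perturbations that destroy an embedded eigenvalue are not treated.

The position of an algebraic soliton depends on the derivative of a Jost solution in the spectral parameter, taken within $O(t^{-1/2})$ of the stationary point. We control this derivative with a parabolic cylinder model whose parameters vary holomorphically, an idea taken from work on the generalized sine kernel [15]. The embedded eigenvalues are inserted by a degenerate binary Darboux transformation, as in [4] and, for KdV, in [16].

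Section 2 recalls the inverse scattering transform, and Section 3 inserts the embedded eigenvalues. Sections 4 and 5 construct the outer and local models. Section 6 solves the $\bar\partial$ problem to second order. Section 7 locates the algebraic solitons, and Section 8 contains the main theorems. We let $t\to+\infty$; negative times are covered by the symmetry $u\mapsto\overline{u(-x,-t)}$.

## 2 The inverse scattering method

Direct substitution shows that $u$ solves (1.1) if and only if
$$u(x+4\rho t,t)=e^{2i\rho x+4i\rho^2t}v(x,t),\qquad iv_t+v_{xx}+i(|v|^2v)_x=0.\tag{2.1}$$
From now on $x$ is the moving coordinate. The equation for $v$ has the Lax pair $\psi_x=\mathcal U\psi$, $\psi_t=\mathcal V\psi$, where
$$\mathcal U=\begin{pmatrix}-iz&v\\-z\bar v&iz\end{pmatrix},\qquad
\mathcal V=2z\,\mathcal U+\begin{pmatrix}iz|v|^2&iv_x-|v|^2v\\ z(i\bar v_x+|v|^2\bar v)&-iz|v|^2\end{pmatrix}.\tag{2.2}$$
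Put $\Theta=zx+2z^2t$ and $\sigma_3=\operatorname{diag}(1,-1)$. Let $\sigma_+$ and $\sigma_-$ be the matrix units in positions $(1,2)$ and $(2,1)$.

For real $z$, let $\Phi$ be the matrix solution of the Lax pair with $\Phi e^{i\Theta\sigma_3}\to I$ as $x\to+\infty$. For $H^{2,2}$ potentials it is $C^1$ in $z$. Define $a$ and the reflection coefficient $r$ by
$$\lim_{x\to-\infty}e^{i\Theta\sigma_3}\Phi=\begin{pmatrix}\bar a&\bar ar\\-za\bar r&a\end{pmatrix},$$
and put $s=z\bar r$. The function $a$ extends analytically to $\mathbb C^+$. The hypothesis of [12, 13] is the following.

**Assumption 1.** $v(\cdot,0)\in H^{2,2}$, the function $a$ has no real zeros, and its zeros $z_1,\dots,z_N\in\mathbb C^+$ are simple.

We use these results of [17]. Such data form an open dense subset of $H^{2,2}$ containing $0$, and $v\in C(\mathbb R;H^{2,2})$. They correspond bijectively to scattering data consisting of $r\in H^{2,2}$ with $1+rs>0$, distinct points $z_n\in\mathbb C^+$, and constants $C_n\ne0$. For all such scattering data the following problem has a unique solution.

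**Riemann–Hilbert problem 1.** Find $M(z)$ with $\det M=1$ and these properties.

* Analyticity: $M$ is analytic off $\mathbb R$, except for simple poles at $z_n,\bar z_n$.
* Symmetry: $M_{22}(z)=\overline{M_{11}(\bar z)}$ and $M_{21}(z)=-z\overline{M_{12}(\bar z)}$.
* Jump condition: $M_+=M_-e^{-i\Theta\sigma_3}Ve^{i\Theta\sigma_3}$ on $\mathbb R$, with $V=\begin{pmatrix}1+rs&r\\s&1\end{pmatrix}$.
* Asymptotic behavior: $M=M(\infty)+O(z^{-1})$, with $M(\infty)$ lower unipotent.
* Residue conditions: $\operatorname{Res}_{z_n}M=\lim_{z\to z_n}z_nC_ne^{2i\Theta}M\sigma_-$ and $\operatorname{Res}_{\bar z_n}M=-\lim_{z\to\bar z_n}\bar C_ne^{-2i\Theta}M\sigma_+$.

The matrix $M$ is built from the Jost solutions for $q=v\exp(-i\int_x^\infty|v|^2)$. At $z=0$ the spectral problem is triangular, which gives $M_{11}(0)=\exp(-\frac i2\int_x^\infty|v|^2)$. Thus
$$q=2i\lim_{z\to\infty}zM_{12},\qquad v=\frac{q}{M_{11}(0)^2},\qquad \Phi=M_{11}(0)^{-\sigma_3}M_+e^{-i\Theta\sigma_3}(I-s\sigma_-).\tag{2.3}$$

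We write
$$z_0=-\frac x{4t},\qquad w=z-z_0=\xi+i\eta,\qquad\zeta=\sqrt{8t}\,w,\qquad\epsilon=t^{-1/2}\log t,$$
so that $\Theta=\zeta^2/4-x^2/8t$. In a fixed cone, $z_0$ stays in a compact interval $\mathcal I$. All asymptotic estimates are for large $t$ and are uniform in $z_0\in\mathcal I$.

## 3 Embedded eigenvalues

Fix distinct $\kappa_1,\dots,\kappa_L>0$ and real numbers $x_j,\omega_j$, and put $\lambda_j=-\kappa_j^2$. For $z=-\kappa^2$ near $\lambda_j$, set
$$\omega_j(\kappa)=\omega_j-(\kappa^2-\kappa_j^2)x_j,\qquad \gamma_j=\big(e^{i\omega_j(\kappa)},\,i\kappa e^{-i\omega_j(\kappa)}\big)^T,\qquad\psi_j=\Phi\gamma_j.$$
The symmetry of $\mathcal U$ gives $\psi_j=(\varphi_j,i\kappa\bar\varphi_j)^T$, where $\varphi_j$ never vanishes and
$$\partial_x\varphi_j=i\kappa^2\varphi_j+i\kappa v\bar\varphi_j.\tag{3.1}$$
Below, $\psi_j$, $\varphi_j$ and their derivatives are evaluated at $\kappa=\kappa_j$. With $f\wedge g=f_1g_2-f_2g_1$, define the symmetric matrix $Z$ by
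$$\begin{aligned}Z_{jk}&=\frac{\psi_j\wedge\psi_k}{\lambda_j-\lambda_k}=\frac{\operatorname{Im}(\varphi_j\bar\varphi_k)}{\kappa_j-\kappa_k}+i\,\frac{\operatorname{Re}(\varphi_j\bar\varphi_k)}{\kappa_j+\kappa_k}\quad(j\ne k),\\ Z_{jj}&=-\psi_j\wedge\partial_z\psi_j=\operatorname{Im}(\bar\varphi_j\partial_\kappa\varphi_j)+\frac{i|\varphi_j|^2}{2\kappa_j}.\end{aligned}\tag{3.2}$$
Since $\mathcal U$ is traceless,
$$\partial_xZ_{jj}=-\psi_j\wedge\mathcal U_z\psi_j=2\kappa_j|\varphi_j|^2+\bar v\varphi_j^2.\tag{3.3}$$

**Proposition 1.** *Let $\varphi=(\varphi_1,\dots,\varphi_L)^T$. The matrix $Z$ is invertible for all $(x,t)$, and*
$$\tilde v=\Big(\frac{\det Z}{\det\bar Z}\Big)^2\big(v+2i\varphi^TZ^{-1}\varphi\big)\tag{3.4}$$
*belongs to $C(\mathbb R;H^2)$ and solves the derivative NLS equation in (2.1).*

*Proof.* For real $c\ne0$,
$$c^T(\operatorname{Im}Z)c=\int_0^\infty\Big|\sum_j c_j\varphi_je^{-\kappa_j\theta}\Big|^2d\theta>0,$$
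so $Z$ is invertible. Locally uniformly in $t$, Gronwall's inequality gives $|\varphi_j|\asymp1$, and (3.3) gives $|Z_{jj}|\asymp\langle x\rangle$. The other entries are bounded, so $Z^{-1}=O(\langle x\rangle^{-1})$. The first two $x$-derivatives of $\varphi$ and $Z$ are bounded. Hence $\tilde v\in C(\mathbb R;H^2)$.

Define the matrix $\mathcal D(z)$ by
$$\mathcal D(z)f=f+\sum_{j,k}(Z^{-1})_{jk}\frac{\psi_k\wedge f}{z-\lambda_k}\,\psi_j.$$
Fix $l$ and put $h=z-\lambda_l$. Let $F$ be the first-order Taylor polynomial in $h$ of a fundamental solution with first column $\psi_l$. By (3.2), the first column of $\mathcal DF$ is $O(h)$, so $H=\mathcal DFh^{-\sigma_3}$ is holomorphic at $\lambda_l$. Thus $\det\mathcal D$ has no poles and equals $1$. Since $F_x-\mathcal UF=O(h^2)$, the matrix
$$\mathcal D_x\mathcal D^{-1}+\mathcal D\mathcal U\mathcal D^{-1}=H_xH^{-1}-\mathcal D(F_x-\mathcal UF)F^{-1}\mathcal D^{-1}$$
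has no pole at $\lambda_l$. The same argument applies to the $t$-equation.

Let $K=\operatorname{diag}(\kappa_j)$, $\tau=\det\bar Z/\det Z$ and $\Sigma=\varphi^TZ^{-1}\varphi$. By (3.2), $KZ-\bar ZK=i\bar\varphi\varphi^T$. Taking determinants, and then applying this identity to $Z^{-1}K^{-1}\bar\varphi$, we find
$$\mathcal D_{11}(0)=1-i\varphi^TZ^{-1}K^{-1}\bar\varphi=\tau,\qquad \mathcal D_{21}(0)=\bar\varphi^TKZ^{-1}K^{-1}\bar\varphi=\tau\bar\Sigma.$$
Therefore $T=\begin{pmatrix}\tau^{-1}&0\\-\tau\bar\Sigma&\tau\end{pmatrix}\mathcal D$ is upper unipotent at $z=0$.

It follows that the Lax matrices $\tilde{\mathcal U},\tilde{\mathcal V}$ of $T\Phi$ are traceless polynomials in $z$, strictly upper triangular at $z=0$. Expand at infinity, using $\mathcal D_{12}=\Sigma/z+O(z^{-2})$ and $|\tau|=1$. This shows that $\tilde{\mathcal U}$ is the matrix in (2.2) with potential $\tilde v=\tau^{-2}(v+2i\Sigma)$, and that
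$$\tilde{\mathcal V}-2z\tilde{\mathcal U}=\begin{pmatrix}z\alpha_1&\alpha_2\\z\alpha_3&-z\alpha_1\end{pmatrix},\qquad\alpha_1=i|v|^2+2\tau_x/\tau.$$
The compatibility condition, in the sense of distributions, gives
$$\alpha_2=i(\tilde v_x+\alpha_1\tilde v),\qquad\alpha_3=i(\bar{\tilde v}_x-\alpha_1\bar{\tilde v}),\qquad\partial_x(\alpha_1-i|\tilde v|^2)=0,\qquad\tilde v_t=\partial_x\alpha_2.$$
Both $\alpha_1$ and $\tilde v$ vanish as $x\to\infty$. Hence $\alpha_1=i|\tilde v|^2$, and the last relation is the derivative NLS equation. ∎

For $v=0$, $L=1$ and $x_1=\omega_1=0$, formula (3.4) is the algebraic soliton of Section 1. For $L=1$ the initial data have an intrinsic description.

**Proposition 2.** *A function $f\in H^2$ has the form (3.4) at $t=0$, with $L=1$, $\kappa_1=\kappa$ and some $v\in H^{2,2}$, if and only if both of the following hold.*

1. *There are real $\theta_\pm,x_\pm$ with $x^2\big(f-e^{i\theta_\pm}S_\kappa(\cdot-x_\pm)\big)\in L^2(\mathbb R_\pm)$.*
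2. *Equation (3.1) with potential $f$ has a nonzero solution $\phi\in L^2$ with $\int(2\kappa|\phi|^2+\bar f\phi^2)\,dx=0$.*

*Proof.* Call $(v,\varphi,Z)$ a triple if it satisfies (3.1), (3.3) and $\operatorname{Im}Z=|\varphi|^2/2\kappa>0$. Differentiating and using $Z-\bar Z=i|\varphi|^2/\kappa$ shows that
$$(v,\varphi,Z)\mapsto\big((Z/\bar Z)^2(v+2i\varphi^2/Z),\ \varphi/\bar Z,\ -1/Z\big)\tag{3.5}$$
maps triples to triples. Applied twice, it only changes the sign of $\varphi$. We argue at $+\infty$; the other end is identical. For $x^2p\in L^2$ put $e(x)=\int_x^\infty|p|$. By Hardy's inequality, $xe$ and $\int_x^\infty e$ lie in $L^2(1,\infty)$.

Suppose $f$ has the form (3.4), and take $p=v$. Then
$$\varphi=ce^{i\kappa^2x}+O(e),\qquad Z=|c|^2\Big(2\kappa(x-x_+)+\frac i{2\kappa}\Big)+O\Big(e+\int_x^\infty e\Big).$$
So $f$ differs from a soliton by $O(|p|+e/x+x^{-2}\int_x^\infty e)$, which is condition 1. Condition 2 follows from (3.5), since $1/Z=O(\langle x\rangle^{-1})$.

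Conversely, let $S=e^{i\theta_+}S_\kappa(\cdot-x_+)$ and $p=f-S$. The image under (3.5) of a suitable triple with zero potential is $(S,\phi^S,Z^S)$, where $|\phi^S|\asymp|Z^S|\asymp1/x$ and $S+2i(\phi^S)^2/Z^S=0$. Since $\kappa|S|\le|x-x_+|^{-1}$, the propagator for the potential $S$ from $x'>x$ to $x$ is $O(x'/x)$. Volterra iteration gives a solution $\phi^S+O(e/x)$ for the potential $f$. By constancy of the Wronskian, it equals $\phi$ after a real rescaling of $\phi$.

Then $Z^f=-\int_x^\infty(2\kappa|\phi|^2+\bar f\phi^2)$ equals $Z^S+O(e/x)$, so $f+2i\phi^2/Z^f=p+O(e/x)$. Condition 2 gives the corresponding estimates at $-\infty$. The first two derivatives of $\phi$ are $O(|x|^{-1})$, and those of $Z^f$ are $O(x^{-2})$. Hence (3.5) maps $(f,\phi,Z^f)$ to a triple with potential in $H^{2,2}$. Up to real scaling, every triple with this potential arises from some $\omega_1,x_1$, because $x_1$ adds $-2\kappa x_1$ to $Z$. ∎

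**Assumption 2.** The solution $v$ satisfies Assumption 1, and $\lambda_j\ne\operatorname{Re}z_n$ for all $j,n$.

## 4 Conjugation and the outer model problem

Define
$$\nu=-\frac1{2\pi}\log(1+rs),\qquad\delta(z)=\exp\Big(i\int_{-\infty}^{z_0}\frac{\nu(\tau)}{\tau-z}\,d\tau\Big).$$
Since $r\in H^{2,2}$, we have $zr\in H^1$, and hence $\nu\in H^2\cap L^1$. In particular $r,\nu\in C^{1,1/2}$. The functions $\delta^{\pm1}$ are bounded, and $\delta_+=(1+rs)\delta_-$ on $(-\infty,z_0)$. Since $\nu(0)=0$, the value $\delta(0)$ is well defined, unimodular and Lipschitz in $z_0$. Put
$$\begin{aligned}\ell_0(z_0)&=\int_{-\infty}^0\frac{\nu(z_0+\tau)-\nu(z_0)1_{\tau>-1}}{\tau}\,d\tau,\\ \ell_1(z_0)&=\int_{-\infty}^0\frac{\nu(z_0+\tau)-\nu(z_0)-\nu'(z_0)\tau1_{\tau>-1}}{\tau^2}\,d\tau.\end{aligned}$$

**Lemma 1.** *For $0<|w|\le1/2$, including both sides of the cut,*
$$-i\log\delta=(\nu(z_0)+\nu'(z_0)w)\log w+\ell_0+\ell_1w+O(|w|^{3/2}),$$
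*and the remainder has derivative $O(|w|^{1/2})$. The function $\ell_0$ is Lipschitz, and $\ell_1$ has modulus of continuity $O(h^{1/2}\log(1/h))$.*

*Proof.* Subtract the linear Taylor polynomial of $\nu$ on $(z_0-1,z_0)$. Its Cauchy integral is $(\nu(z_0)+\nu'(z_0)w)\log\frac w{1+w}+\nu'(z_0)$. The remaining density, extended by zero, is $C^{1,1/2}$ near $z_0$ and vanishes there together with its derivative. By the Plemelj–Privalov theorem, its Cauchy integral is $C^{1,1/2}$ up to the axis. Taylor's formula gives the expansion.

The integral for $\ell_0$ may be differentiated in $z_0$. Changing $z_0$ by $h$ changes the integrand of $\ell_1$ by $O(\min(|\tau|^{-1/2},h^{1/2}/|\tau|))$ for $\tau>-1$, and by $O(h/\tau^2)$ otherwise. ∎

Let $Q_1,\dots,Q_4$ be the quadrants of the $w$-plane. Set $n_1=n_3=\sigma_-$, $n_2=n_4=\sigma_+$, and
$$p_1=s,\qquad p_2=\frac r{1+rs},\qquad p_3=-\frac s{1+rs},\qquad p_4=-r.$$
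Then
$$V=(I-p_4n_4)(I+p_1n_1)=(I-p_3n_3)(1+rs)^{\sigma_3}(I+p_2n_2).\tag{4.1}$$

Let $M^{out}$ solve Riemann–Hilbert problem 1 with $r=0$ and constants $C_n\delta(z_n)^{-2}$, and let $q^{out}=2i\lim zM^{out}_{12}$. Then $M^{out}$ and $M\delta^{-\sigma_3}$ satisfy the same residue conditions. Put $\mu=\frac12\min(1,\operatorname{Im}z_1,\dots,\operatorname{Im}z_N)$.

To estimate $M_{11}(0)$ uniformly near $z_0=0$, we keep track of vanishing at $z=0$. Call a matrix function *admissible* if it is uniformly bounded and its $(2,1)$ entry is $O(|z|)$. Define
$$|A|_*=|A_{12}|+\frac{|A_{11}|+|A_{21}|+|A_{22}|}{\min(1,|z|)}.$$
Multiplication on either side by an admissible matrix increases $|A|_*$ by at most a constant factor.

**Lemma 2.** *The function $q^{out}$ is bounded, and $(M^{out})^{\pm1}$ are admissible for $|\eta|\le\mu$. If $\mathcal I$ contains no $\operatorname{Re}z_n$, then $q^{out}=O(e^{-ct})$ and, in this strip,*
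$$M^{out}=b^{\sigma_3}+O(e^{-ct}),\qquad b(z)=\prod_{\operatorname{Re}z_n<z_0}\frac{z-\bar z_n}{z-z_n}.$$

*Proof.* The first row of $M^{out}$ lies in a fixed finite-dimensional space of rational functions. It is bounded on $[1,2]$, because $|M^{out}_{11}|^2+z|M^{out}_{12}|^2=1$ there. Its coefficients are therefore bounded, and symmetry gives the second row.

Under the extra hypothesis, each residue of $M^{out}b^{-\sigma_3}$ is $O(e^{-ct})$ times the value of the column that is regular at that pole. This value is bounded by the maximum principle. Partial fractions and symmetry finish the proof. ∎

## 5 The local model problem near $z_0$

Fix an even $\mathsf c\in C_0^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. Put $\mathcal K=\mathsf c(\eta/\xi)$ and $\chi=\mathsf c(|w|\log t)$.

For the moment let $r,s$ be independent complex numbers with $\operatorname{Re}(1+rs)>0$, and define $\nu,p_l$ as above. Set
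$$\beta=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{s\,\Gamma(-i\nu)},\qquad\beta^\sharp=-\frac{\sqrt{2\pi}\,e^{-i\pi/4-\pi\nu/2}}{r\,\Gamma(i\nu)}.$$
These are holomorphic in $(r,s)$, their product is $\nu$, and $\beta^\sharp=0$ when $s=0$. In terms of parabolic cylinder functions, let
$$Y(\zeta;r,s)=e^{\pi\nu/4}\begin{pmatrix}D_{i\nu}(e^{i\pi/4}\zeta)&-i\beta e^{-i\pi/4}D_{-i\nu-1}(e^{-i\pi/4}\zeta)\\ i\beta^\sharp e^{i\pi/4}D_{i\nu-1}(e^{i\pi/4}\zeta)&D_{-i\nu}(e^{-i\pi/4}\zeta)\end{pmatrix}.$$
It satisfies $\det Y=1$ and $Y_\zeta=(-\frac i2\zeta\sigma_3+\beta\sigma_++\beta^\sharp\sigma_-)Y$. Put $Y_+=Y(I+s\sigma_-)$ and $Y_-=Y(I-r\sigma_+)$. In $Q_l$ define
$$M^{pc}=Y_\pm\,(I-\mathcal Kp_ln_l)\,\zeta^{-i\nu\sigma_3}e^{i\zeta^2\sigma_3/4},\qquad\pm\eta>0.$$
By (4.1), $M^{pc}$ is continuous for $\zeta\ne0$. It is the classical model of [6, 12], with its jumps on four rays smoothed by $\mathcal K$. The smoothing changes it by $O(e^{-c|\zeta|^2})$.

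The expansions and connection formulas for $D_a$ [18, §§12.2, 12.9] hold locally uniformly in complex $a$. They give, for $|\zeta|\ge1$ and locally uniformly in $(r,s)$,
$$M^{pc}=I+\frac{B_1}\zeta+\frac{B_2}{\zeta^2}+O(\zeta^{-3}),\qquad B_1=-i\beta\sigma_++i\beta^\sharp\sigma_-,\qquad B_2=\frac\nu2I-\frac{i\nu^2}2\sigma_3.\tag{5.1}$$
For real $z$ we write $\beta(z)$ for the value at $(r(z),s(z))$. There $\beta^\sharp=-z\bar\beta$ and $\nu=-z|\beta|^2$.

We now let the parameters vary with $z$:
$$r^a(z)=r(z_0)+r'(z_0)w,\qquad s^a(z)=z\,\overline{r^a(\bar z)}.$$
A superscript $a$ on $\nu,p_l,B_k$ means evaluation at $(r^a,s^a)$. For $|w|\le1/\log t$ put
$$\delta^a=w^{i\nu^a}e^{i(\ell_0+\ell_1w)},\qquad d=\exp i\Big(\frac{x^2}{8t}-\frac{\nu^a}2\log8t+\ell_0+\ell_1w\Big),$$
$$R^a=\mathcal Kp_l^a\,(\delta^ae^{-i\Theta})^{\sigma_3}n_l(\delta^ae^{-i\Theta})^{-\sigma_3}\quad\text{in }Q_l.$$
The local model is
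$$P=d^{\sigma_3}M^{pc}(\zeta;r^a,s^a)\,d^{-\sigma_3}=d^{\sigma_3}Y_\pm(\zeta;r^a,s^a)(\delta^ae^{-i\Theta})^{-\sigma_3}(I-R^a).\tag{5.2}$$

**Lemma 3.** *For $0<|w|\le1/\log t$, the matrices $P^{\pm1}$ are continuous and admissible, and $\bar\partial P=-P\,\bar\partial R^a$. If $z=0$ lies in this set, then $P(0)$ is upper unipotent. On the support of $\bar\partial\chi$,*
$$|P-I|_*\lesssim\epsilon,\qquad\Big|P-I-d^{\sigma_3}\Big(\frac{B_1^a}\zeta+\frac{B_2^a}{\zeta^2}\Big)d^{-\sigma_3}\Big|_*\lesssim\epsilon^3.$$

*Proof.* The $\bar\partial$ equation follows from (5.2) and $n_l^2=0$. Since $\operatorname{Im}\nu^a=O(|w|)$, the functions $d^{\pm1}$ are bounded, and so are $\zeta^{\pm i\nu^a}$ for $|\zeta|\le1$. With (5.1), this gives all the bounds without weights.

For fixed $\zeta$, the matrix $M^{pc}$ is holomorphic in $(r,s)$ and upper unipotent at $s=0$. The Schwarz lemma in $s$ therefore supplies a factor $|s^a|\lesssim|z|$ in the three weighted entries of the remainder in (5.1). For $|\zeta|\le1$, the factor $s$ in $M^{pc}_{21}$ is explicit. ∎

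## 6 The $\bar\partial$ problem

Write $p_l=z^{k_l}g_l$, with $k_1=k_3=1$ and $k_2=k_4=0$. Then $g_l\in H^2(\mathbb R)$. In $Q_l$ define
$$\tilde p_l=z^{k_l}\big(g_l(\operatorname{Re}z)+i\eta g_l'(\operatorname{Re}z)\big),\qquad R=\mathcal K\,\mathsf c(\eta/\mu)\,\tilde p_l\,(\delta e^{-i\Theta})^{\sigma_3}n_l(\delta e^{-i\Theta})^{-\sigma_3}.$$
We have $\bar\partial\tilde p_l=\frac i2\eta z^{k_l}g_l''$. The exponential in $R$ has modulus $e^{-8t|\xi\eta|}$, and $R$ is bounded. Set
$$\Pi=I+\chi(P-I),\qquad m=M^{out}\,\Pi\,(I+R)\,\delta^{\sigma_3},\qquad E=C_\infty Mm^{-1},\tag{6.1}$$
where $C_\infty=M^{out}(\infty)M(\infty)^{-1}$. This matrix is lower unipotent, with off-diagonal entry of modulus $|q-q^{out}|/2$.

By (4.1), $m$ has the same jump as $M$, and it has the same residue conditions. So $E$ has neither jumps nor poles. It is bounded, so the point $z_0$ is removable, and $E\to I$ as $\eta\to\infty$. Moreover $\bar\partial E=-EW$, where $W=(\bar\partial m)m^{-1}=W_0+W_1$ and
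$$\begin{aligned}W_0&=\bar\partial\chi\;M^{out}(P-I)\Pi^{-1}(M^{out})^{-1},\\ W_1&=M^{out}\big(\Pi\,\bar\partial R-\chi P\,\bar\partial R^a\big)\Pi^{-1}(M^{out})^{-1}.\end{aligned}$$

**Lemma 4.** *With integration in $z'$ against area measure,*
$$\iint|W_1|_*\lesssim t^{-5/4},\qquad\iint\frac{|W_1|}{|z'-z|}\lesssim t^{-3/4},\qquad\iint\frac{|W_1|}{|z'-z|^2}\lesssim t^{-1/4}.$$
*The second bound holds for all $z$, and the third for real $z$ with $|z-z_0|\le1$.*

*Proof.* The function $\bar\partial\mathcal K$ is $O(1/|w|)$ and is supported in $|\eta|\le|\xi|\le2|\eta|$. Where $\chi=1$, only $\bar\partial(R-R^a)$ occurs in $W_1$. There, by Lemma 1 and Taylor's formula, $\bar\partial\mathcal K$ is multiplied by $z^{k_l}O(|w|^{3/2})e^{-8t|\xi\eta|}$. Where $\chi\ne1$, we have $|w|\gtrsim1/\log t$, so $|\bar\partial\mathcal K|e^{-4t|\xi\eta|}\lesssim|w|^{1/2}$.

The remaining terms come from $\bar\partial\tilde p_l$ and from $\mathsf c(\eta/\mu)$. They carry a factor $O(|\eta|)(|g_l|+|g_l'|+|g_l''|)$. By admissibility,
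$$|W_1|_*\le\langle\xi\rangle\,h(\xi,\eta)\,e^{-4t|\xi\eta|},\qquad\|h(\cdot,\eta)\|_{L^2}\lesssim|\eta|,$$
where $h$ is supported in $|\eta|\le\min(|\xi|,\mu)$. On this set,
$$\langle\xi\rangle e^{-4t|\xi\eta|}\lesssim\big(1+(t|\eta|)^{-1}\big)e^{-t|\xi\eta|}e^{-t\eta^2}.$$
The Cauchy–Schwarz inequality in $\xi$ bounds the first two integrals by
$$\int\frac{(|\eta|+t^{-1})e^{-t\eta^2}}{(t|\eta|)^{1/2}}\,d\eta\lesssim t^{-5/4},\qquad\int\frac{(|\eta|+t^{-1})e^{-t\eta^2}}{|\eta-\operatorname{Im}z|^{1/2}}\,d\eta\lesssim t^{-3/4}.$$
For the third, $\|\langle\xi\rangle|z'-z|^{-2}\|_{L^2_\xi}\lesssim|\eta|^{-3/2}$ gives the bound $\int|\eta|^{-1/2}e^{-t\eta^2}d\eta\lesssim t^{-1/4}$. ∎

For $k=1,2$ put $A_k=M^{out}d^{\sigma_3}B_k^ad^{-\sigma_3}(M^{out})^{-1}$. These matrices are holomorphic near $z_0$, their first columns are divisible by $z$, and $A_1^2=\nu^aI$. Define
$$\mathcal G=\frac{A_1(z)}\zeta+\frac{A_1(z_0)A_1(z)+A_2(z)-\nu^a(z)I}{\zeta^2},\qquad G_1=\operatorname*{Res}_{z=z_0}\mathcal G_{12},\qquad G_2=\operatorname*{Res}_{z=z_0}\frac{\mathcal G_{11}}z.\tag{6.2}$$

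**Proposition 3.** *We have $E=I+O(\epsilon)$ on $\mathbb C$, and $\partial_zE=O(t^{-1/4})$ along the real axis for $0<|w|\le1/(4\log t)$. Moreover,*
$$q=q^{out}+2iG_1+O(t^{-5/4}),\qquad M_{11}(0)=M^{out}_{11}(0)\,\delta(0)\,(1-G_2)+O(t^{-5/4}).\tag{6.3}$$

*Proof.* By Liouville's theorem,
$$E(z)=I+\frac1\pi\iint\frac{(EW)(z')}{z'-z}.\tag{6.4}$$
We have $\iint|\bar\partial\chi|\lesssim1/\log t$, $\iint|\bar\partial\chi|/|z'-z|\lesssim1$ and $|W_0|_*\lesssim\epsilon|\bar\partial\chi|$. With Lemma 4, this gives $E=I+O(\epsilon)$.

On $\mathbb R\setminus\{z_0\}$, the function $E$ is $C^1$ by (2.3) and (6.1). Take difference quotients in (6.4). The contribution of $W_1$ is $O(t^{-1/4})$ by Lemma 4. That of $W_0$ is $O(t^{-1/2}\log^2t)$, since its support is at distance at least $1/(4\log t)$.

The function $(A_1(z_0)-\chi A_1)/\zeta$ is smooth, decays at infinity, and has $\bar\partial$-derivative $-\bar\partial\chi\,A_1/\zeta$. One iteration of (6.4) therefore gives
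$$E=I+\frac{A_1(z_0)-\chi A_1}\zeta+O(t^{-3/4}).$$
Expanding $\Pi^{-1}$ and using Lemma 3, we obtain
$$EW_0=\bar\partial\chi\Big[\frac{A_1}\zeta+\frac{A_1(z_0)A_1+A_2-2\chi A_1^2}{\zeta^2}+O(\epsilon t^{-3/4})\Big].$$
The first column of the remainder carries an extra factor $\min(1,|z|)$. Also $2\chi\bar\partial\chi=\bar\partial\chi^2$. If $f$ is meromorphic on the disc with its only pole at $z_0$, Stokes' theorem gives $-\frac1\pi\iint f\,\bar\partial\chi^k=\operatorname{Res}_{z_0}f$ for $k=1,2$. Together with the first bound of Lemma 4, this yields
$$\lim_{\eta\to\infty}zE_{12}=G_1+O(t^{-5/4}),\qquad E_{11}(0)=1-G_2+O(t^{-5/4}).$$
The matrices $M$ and $Em$ have the same first row. For $z_0\ne0$, the first column of $m(0)$ is $(M^{out}_{11}(0)\delta(0),0)^T$. This proves (6.3), and continuity in $x$ covers $z_0=0$. ∎

**Corollary 1.** *Suppose $\mathcal I$ contains no $\operatorname{Re}z_n$, and define the real function $\sigma$ by $e^{i\sigma(z_0)}=b(z_0)e^{i\ell_0(z_0)}/(b(0)\delta(0))$. Then*
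$$v=v_{rad}+O(t^{-5/4}),\qquad v_{rad}=\frac{\beta(z_0)}{\sqrt{2t}}\exp i\Big(\frac{x^2}{4t}-\nu(z_0)\log8t+2\sigma(z_0)\Big).$$

*Proof.* Up to $O(e^{-ct})$, the matrix $A_1$ is off-diagonal and the second term of $\mathcal G$ is diagonal. Hence $2iG_1=\beta b^2d^2(z_0)/\sqrt{2t}+O(e^{-ct})$ and $G_2=O(t^{-1}\log t)$. Apply (2.3) and (6.3). ∎

## 7 The solution near an embedded eigenvalue

Let Assumption 2 hold. By (2.3), (6.1) and Proposition 3, $\Phi(\lambda_j)$ is bounded in every cone. Since its determinant is $1$,
$$|\varphi_j|\asymp1\quad\text{in every cone}.\tag{7.1}$$
Fix $j$. In this section $\mathcal I$ contains $\lambda_j$ in its interior and contains no $\operatorname{Re}z_n$. At $z=\lambda_j$,
$$\zeta=\frac{x-4\kappa_j^2t}{\sqrt{2t}}.$$
With $\nu$ and $\beta$ evaluated at $z=-\kappa^2$, define
$$y(\zeta;\kappa,\omega)=e^{\pi\nu/4}\Big[e^{i\omega}D_{i\nu}(e^{i\pi/4}\zeta)+\kappa\beta e^{-i\omega-i\pi/4}D_{-i\nu-1}(e^{-i\pi/4}\zeta)\Big],$$
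and put $y_j(\zeta,\kappa)=y(\zeta;\kappa,\omega_j(\kappa))$. For real $\zeta$,
$$Y(\zeta;r(z),s(z))\gamma_j=(y_j,i\kappa\bar y_j)^T,\qquad y_\zeta=-\tfrac i2\zeta y+i\kappa\beta\bar y,\qquad\kappa^2|\beta|^2=\nu.\tag{7.2}$$
By (5.1), $Y$ is bounded for real $\zeta$. So $e^{i\omega}\mapsto y$ extends to a real-linear isomorphism of $\mathbb C$ which, together with its inverse, is bounded uniformly in $\zeta$.

**Lemma 5.** *At $\kappa=\kappa_j$, the function*
$$F_j(\zeta)=\zeta|y_j|^2-2\kappa_j\operatorname{Re}(\bar\beta y_j^2)$$
*has exactly one real zero $\zeta_j$, and $|\zeta_j|\le2\sqrt{\nu(\lambda_j)}$. If $r(\lambda_j)\ne0$, each value with $|\zeta_j|<2\sqrt{\nu(\lambda_j)}$ occurs for exactly two values of $\omega_j$ modulo $\pi$.*

*Proof.* By (7.2), $F_j=-2\operatorname{Im}(\bar y_j\partial_\zeta y_j)$ and $y_{\zeta\zeta}=(\nu-\zeta^2/4-i/2)y$. Hence $F_j'=|y_j|^2\asymp1$. The equation $F_j=0$ reads $\zeta=2\sqrt\nu\cos(2\arg y_j-\arg\beta)$. For fixed $\zeta$, the angle $2\arg y_j$ runs once around the circle as $\omega_j$ runs through $\mathbb R/\pi\mathbb Z$. ∎

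**Proposition 4.** *For large $t$, the function $\operatorname{Re}Z_{jj}(\cdot,t)$ has exactly one zero $X_j(t)$ in the cone, and*
$$X_j(t)=4\kappa_j^2t+\zeta_j\sqrt{2t}-\tfrac12\nu'(\lambda_j)\log8t+\Delta_j+O(t^{-1/4}\log t),\tag{7.3}$$
*where*
$$\Delta_j=\ell_1(\lambda_j)-\sum_{\operatorname{Re}z_n<\lambda_j}\frac{2\operatorname{Im}z_n}{|\lambda_j-z_n|^2}-\frac1{2\kappa_j}\operatorname{Im}\frac{\partial_\kappa y_j}{y_j}(\zeta_j,\kappa_j).$$

*Proof.* By (3.3), (7.1) and Corollary 1, $\partial_x\operatorname{Re}Z_{jj}\asymp1$ in the cone. This gives uniqueness.

For real $z$ with $0<|w|\le1/(2\log t)$, formulas (2.3), (5.2) and (6.1) give
$$\Phi=M_{11}(0)^{-\sigma_3}C_\infty^{-1}E\,M^{out}d^{\sigma_3}\,Y(\zeta;r^a,s^a)\,J,\tag{7.4}$$
$$J=(I+s^a\sigma_-)(I-p_l^an_l)(\delta_+/\delta_+^a)^{\sigma_3}(I+p_ln_l)(I-s\sigma_-).$$
Here $l=1$ for $w>0$ and $l=2$ for $w<0$. Lemma 1 gives $J=I+O(|w|^{3/2})$ and $\partial_zJ=O(|w|^{1/2})$.

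Let $\zeta$ be bounded, and compute $\psi_j\wedge\partial_z\psi_j$ from (7.4) in three steps.

* The first two factors have determinant $1$ and do not depend on $z$, so they drop out.
* The factor $EM^{out}b^{-\sigma_3}$ has determinant $1$ and derivative $O(t^{-1/4})$. Removing it costs $O(t^{-1/4})$.
* Replacing $Y(\zeta;r^a,s^a)J$ by $Y(\zeta;r(z),s(z))$ changes its value by $O(t^{-3/4})$ and its total $z$-derivative by $O(t^{-1/4})$. That derivative is $O(t^{1/2})$, so this also costs $O(t^{-1/4})$.

Write $bd=e^{i\alpha}$, with $\alpha$ real on the axis. By (3.2) and (7.2),
$$\frac{\operatorname{Re}Z_{jj}}{2\kappa_j}=\sqrt{2t}\,F_j(\zeta)-\alpha'(\lambda_j)|y_j|^2+\frac{\operatorname{Im}(\bar y_j\partial_\kappa y_j)}{2\kappa_j}+O(t^{-1/4}).$$
By continuity this also holds at $\zeta=0$. Lemma 1 gives
$$\alpha'(\lambda_j)=-\tfrac12\nu'(\lambda_j)\log8t+\ell_1(\lambda_j)-\sum_{\operatorname{Re}z_n<\lambda_j}\frac{2\operatorname{Im}z_n}{|\lambda_j-z_n|^2}+O(t^{-1/4}\log t).$$
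So there is a zero at $\zeta=\zeta_j+O(\epsilon)$. Taylor expansion at $\zeta_j$, with $F_j'=|y_j|^2$, gives (7.3). ∎

We now drop the index $j$ from $\kappa_j,\varphi_j,Z_{jj},X_j$, and write $\zeta_X$ for the value of $\zeta$ at $x=X(t)$. Put
$$\vartheta(x,t)=\frac{x^2}{8t}-\frac{\nu(\lambda_j)}2\log8t+\sigma(\lambda_j).$$
For a real function $\omega(t)$, let $\hat y=y(\cdot\,;\kappa,\omega(t))$ and
$$\hat Z=\frac{i|\hat y(\zeta_X)|^2}{2\kappa}+\int_{\zeta_X}^\zeta\Big(2\kappa\sqrt{2t}\,|\hat y|^2+\overline{\beta(\lambda_j)}\,\hat y^2\Big)d\zeta',$$
$$v_{alg}=\big(\hat Z/\overline{\hat Z}\big)^2\Big(v_{rad}+\frac{2ie^{2i\vartheta}\hat y(\zeta)^2}{\hat Z}\Big).\tag{7.5}$$

**Proposition 5.** *There is $\omega(t)=\omega_j+O(\epsilon)$ such that, in the cone,*
$$(Z/\bar Z)^2(v+2i\varphi^2/Z)=v_{alg}+O(t^{-1}\log t)=e^{i\theta_j(t)}S_\kappa(x-X(t))+O(t^{-1/2}),$$
*where $\theta_j(t)=2\vartheta(X(t),t)+2\arg y_j(\zeta_j,\kappa)+O(\epsilon)$.*

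*Proof.* Let $\hat v=\beta(\lambda_j)e^{2i\vartheta}/\sqrt{2t}$. We first show that
$$v=\hat v+O(\langle\zeta\rangle t^{-1}\log t),\qquad\varphi=e^{i\vartheta}y_j+O(\langle\zeta\rangle\epsilon).\tag{7.6}$$
The first estimate follows from Corollary 1, since $\beta,\nu,\sigma$ are Lipschitz. The second is trivial when $|\lambda_j-z_0|\ge1/(2\log t)$, because then $\langle\zeta\rangle\epsilon\gtrsim1$.

Otherwise take the first row of (7.4). We have $E=I+O(\epsilon)$ and $bd/M_{11}(0)=e^{i\vartheta}+O(\epsilon+|w|\log t)$. By (5.1) and Cauchy estimates in $(r,s)$, replacing $(r^a,s^a)$ by $(r,s)$ changes $Y$ by $O(|w|^{3/2}\log t)$. This proves (7.6).

Choose $c(t)>0$ and $\omega(t)$ so that $\hat\varphi=ce^{i\vartheta}\hat y$ equals $\varphi$ at $x=X$. By (7.6), $ce^{i\omega}=e^{i\omega_j}+O(\epsilon)$. By (7.2), $\hat\varphi$ solves (3.1) exactly with potential $\hat v$, and $c^2\hat Z$ satisfies the corresponding equation (3.3). Use Gronwall's inequality for $|x-X|\le\sqrt t$, and (7.6) for $|x-X|\ge\sqrt t$. Integrating (3.3) afterwards, we obtain
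$$|\varphi-\hat\varphi|\lesssim|x-X|\,\frac{\log t}t,\qquad|Z-c^2\hat Z|\lesssim\langle x-X\rangle^2\,\frac{\log t}t.$$
Both $|Z|$ and $|\hat Z|$ are comparable to $\langle x-X\rangle$. Therefore $\varphi^2/Z$ and $Z/\bar Z=1+i|\varphi|^2/(\kappa\bar Z)$ differ from their counterparts in (7.5) by $O(t^{-1}\log t)$. This proves the first formula.

For the second, repeat the comparison with the zero potential and the functions
$$\varphi(X)e^{i\kappa^2(x-X)},\qquad|\varphi(X)|^2\Big(2\kappa(x-X)+\frac i{2\kappa}\Big).$$
Since $v=O(t^{-1/2})$, the same bounds hold with $t^{-1/2}$ in place of $t^{-1}\log t$. The phase is $\theta_j=2\arg\varphi(X)$, which (7.6) evaluates. ∎

## 8 Long-time asymptotics for the modified NLS equation

We begin with $L=0$. Put $g=(M^{out}_{11}(0)\delta(0))^{-2}$, which has modulus $1$. By (2.3) and (6.3),
$$v=g\,\frac{q^{out}+2iG_1}{(1-G_2)^2}+O(t^{-5/4}).\tag{8.1}$$
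The leading term $v_{sol}=gq^{out}$ is $\delta(0)^{-2}$ times the $N$-soliton with data $(z_n,C_n\delta(z_n)^{-2})$.

In the residues (6.2), a factor $\log t$ appears only when $d$ is differentiated. This contributes $\frac{i\nu\nu'\log t}{8t}M^{out}\sigma_3(M^{out})^{-1}$, evaluated at $z_0$, to $\operatorname{Res}\mathcal G$. Let $(m_1,m_2)$ be the first row of $M^{out}(z_0)$, and let $\mathfrak a=\beta(z_0)d(z_0)^2$. The coefficients of $t^{-1/2}$ and $t^{-1}\log t$ in (8.1) are then
$$f_1=\frac g{\sqrt2}\Big[\mathfrak am_1^2-z_0\bar{\mathfrak a}m_2^2-2iq^{out}\operatorname{Re}(\mathfrak am_1\bar m_2)\Big],$$
$$f_2=-\frac g4|\beta(z_0)|^2\nu'(z_0)\Big[2z_0m_1m_2+iq^{out}\big(|m_1|^2-z_0|m_2|^2\big)\Big].$$
The remaining terms of order $t^{-1}$ in (8.1), given explicitly by (6.2), have a bounded coefficient $f_3$. All further terms are $O(t^{-3/2}\log t)$.

To test the remainder, take $N=0$ and
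$$r(z)=(z-1)_+^{3/2+2\varepsilon}\,\mathsf c(z-1),\qquad0<\varepsilon<\tfrac34.$$
By the bijection quoted in Section 2, these are the scattering data of a solution satisfying Assumption 1. On the ray $z_0=1$ we have $r^a=0$, $\delta=1$ and $M^{out}=\Pi=I$. All explicit terms vanish there, $W=\bar\partial R$, and $E=I+O(t^{-3/4})$. Formula (6.4), Lemma 4 and Stokes' theorem give
$$q=-\frac1\pi\int_{\mathbb R}r(z)e^{-2i\Theta}\,dz+O(t^{-2}).$$
By stationary phase at the endpoint $z=1$, we get $|v|=|q|\sim C_\varepsilon t^{-5/4-\varepsilon}$ with $C_\varepsilon>0$. We have proved the first main result.

**Theorem 1.** *Let $u$ solve (1.1), with $v$ in (2.1) satisfying Assumption 1, and let $\mathcal I$ be any compact interval. As $t\to+\infty$, uniformly for $-x/4t\in\mathcal I$,*
$$u(x+4\rho t,t)=e^{2i\rho x+4i\rho^2t}\Big(v_{sol}+\frac{f_1}{\sqrt t}+\frac{f_2\log t+f_3}t\Big)+O(t^{-5/4}).$$
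*If $\mathcal I$ contains no $\operatorname{Re}z_n$, the bracket may be replaced by $v_{rad}$. For this class of data, the exponent $5/4$ cannot be increased.*

Now let $L\ge1$. In any cone, (3.3) and (7.1) give $\partial_x\operatorname{Re}Z_{kk}\ge c-C|v|^2$. Integrate from $X_k(t)$ and use conservation of $\|v\|_{L^2}$. This shows that $|Z_{kk}|\gtrsim t$ whenever $\lambda_k\notin\mathcal I$.

The off-diagonal entries of $Z$ are bounded, and $\operatorname{Im}Z_{kk}\asymp1$. If $\mathcal I$ contains no $\lambda_k$, Cramer's rule in (3.4) therefore gives $\tilde v=v+O(t^{-1})$. If it contains only $\lambda_j$, it gives
$$\tilde v=(Z_{jj}/\bar Z_{jj})^2\big(v+2i\varphi_j^2/Z_{jj}\big)+O(t^{-1}).$$
Lemma 5 and Propositions 4 and 5 now yield the second main result.

**Theorem 2.** *Let Assumption 2 hold, and let $u$ be the solution of (1.1) that corresponds under (2.1) to $\tilde v$ in (3.4). The following hold as $t\to+\infty$, uniformly for $-x/4t\in\mathcal I$.*

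* *If $\mathcal I$ contains no $\lambda_j$, the formula of Theorem 1 holds with remainder $O(t^{-1})$.*
* *If $\mathcal I$ contains $\lambda_j$ in its interior, and contains no other $\lambda_k$ and no $\operatorname{Re}z_n$, then*
$$\begin{aligned}e^{-2i\rho x-4i\rho^2t}u(x+4\rho t,t)&=v_{alg}+O(t^{-1}\log t)\\&=e^{i\theta_j(t)}S_{\kappa_j}(x-X_j(t))+O(t^{-1/2}),\end{aligned}$$
*with $v_{alg}$ and $\theta_j$ as in Proposition 5.*

*Every compact interval is a finite union of intervals of these two kinds. In the original coordinates, the $j$-th algebraic soliton is centered at*
$$4(\rho+\kappa_j^2)\,t+\zeta_j\sqrt{2t}-\tfrac12\nu'(\lambda_j)\log8t+\Delta_j+O(t^{-1/4}\log t).$$
*If $r(\lambda_j)\ne0$, then $\zeta_j\ne0$ for all but two values of $\omega_j$ modulo $\pi$. If $r(\lambda_j)=0$, the $\sqrt t$ and $\log t$ terms both vanish.*

For bright solitons, the asymptotic stability proved in [12] holds with a convergent shift in position. This fails for algebraic solitons.

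**Corollary 2.** *Every $H^2$ neighborhood of $S_\kappa$ contains initial data for the derivative NLS equation whose solution satisfies*
$$\liminf_{t\to\infty}\ \inf_{\theta\in\mathbb R}\big\|\tilde v(\cdot,t)-e^{i\theta}S_{\kappa'}(\cdot-ct-x_0)\big\|_{L^\infty}\ge4\kappa$$
*for all $\kappa'>0$ and all $c,x_0\in\mathbb R$.*

*Proof.* Take $v(\cdot,0)=\varepsilon f$, where $f\in C_0^\infty$ and $\int fe^{-2i\kappa^2x}dx\ne0$. For small $\varepsilon\neq0$, Assumption 1 holds with $N=0$, and
$$r(-\kappa^2)=-\varepsilon\int fe^{-2i\kappa^2x}dx+O(\varepsilon^3)\ne0.$$
Take $L=1$, $\kappa_1=\kappa$, $x_1=0$, and a small $\omega_1$ for which $\zeta_1\ne0$. As $\varepsilon,\omega_1\to0$, dominated convergence in (3.4) gives $\tilde v(\cdot,0)\to S_\kappa$ in $H^2$. By Theorem 2, $|\tilde v(X_1(t),t)|\to4\kappa$, while $|X_1(t)-ct-x_0|\to\infty$. ∎
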